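\documentclass[twocolumn,aps,floatfix]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Limits to the softening of spin oscillations in large repulsive Fermi gases at nonzero temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze the finite-temperature hydrodynamic model of a trapped repulsive Fermi mixture without recourse to simulations. We prove that the critical repulsion grows strictly with temperature, and we obtain its leading dependence on the number of atoms $N$, which is of order $N^{-1/3}$. We then show that the spin-dipole mode does not go soft at the transition. In a large sample its frequency exceeds one third of the lowest trap frequency up to and including the onset of instability, at every temperature and in every harmonic trap. It can vanish only beyond this onset, in a narrow finite-size window. For a spherical trap we find the law of this collapse in closed form: it is an arc of a circle.
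\end{abstract}

\maketitle

\section{Introduction}

Ultracold fermions with tunable repulsion are a natural testing ground for Stoner's picture of itinerant ferromagnetism \cite{Stoner}. Early experiments on mixed clouds \cite{Jo} were limited by pairing \cite{Sanner}, and attention has moved to spin dynamics \cite{Sommer,Valtolina}. On the theoretical side, the transition in a trap has been treated in the local density approximation, where it begins at the center of the cloud \cite{Sogo,LeBlanc,Conduit}, and numerically with gradient corrections included \cite{Trappe}.

The main dynamical probe is the spin-dipole mode. Its frequency is known to first order in the interaction \cite{Vichi}. Recati and Stringari \cite{Recati} derived a zero-temperature sum rule which stays finite at the transition. As they point out, it is only an upper bound, so it cannot exclude a mode that goes soft. A partial softening was measured in Ref.~\cite{Valtolina} and reproduced in simulations \cite{Grochowski,Ryszkiewicz20}. Ryszkiewicz, Brewczyk, and Karpiuk \cite{RBK} then constructed a hydrodynamic model for large samples at nonzero temperatures. They located the transition numerically at four temperatures, found that it moves to stronger repulsion as the gas gets hotter, and saw almost no change between two atom numbers.

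In this paper we treat small oscillations of the mixed state in the model of Ref.~\cite{RBK} analytically, at all temperatures and with the renormalized interaction used there. We prove that the phase boundary is monotonic and compute its finite-size shift, Eq.~(\ref{shift}). We derive a \emph{lower} bound on the spin-dipole frequency, Eq.~(\ref{floor}), which to our knowledge is the first one. Finally, we find the large-$N$ limit of this frequency throughout the critical window, Eqs.~(\ref{limit}) and (\ref{circle}).

Section~\ref{model} recalls the model and puts its linearization in variational form. The phase boundary is studied in Section~\ref{boundary} and the spin-dipole mode in Section~\ref{dipole}, both without the Weizs\"acker term. This term is restored in Section~\ref{finite}. Section~\ref{conclusion} contains a summary.

\section{Equations of motion}
\label{model}

Two components of $N/2$ atoms each are held in the potential $V=m\sum_i\omega_i^2x_i^2/2$ at temperature $T>0$. We write $\bar\omega$, $\omega_{av}$, and $\omega_{min}$ for the geometric mean, the arithmetic mean, and the smallest of the trap frequencies. As usual, $k_F=(24N)^{1/6}(m\bar\omega/\hbar)^{1/2}$ and $k_BT_F=\hbar^2k_F^2/2m$. In Madelung form the model of Ref.~\cite{RBK} reads
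\begin{align}
&\partial_tn_\pm+\nabla\cdot(n_\pm{\bf v}_\pm)=0,\nonumber\\
&m\,\partial_t{\bf v}_\pm+\nabla\Big(\frac{\delta F}{\delta n_\pm}+\frac m2{\bf v}_\pm^2\Big)=0,
\label{hydro}
\end{align}
with the free energy
\begin{equation}
F=\int\Big[\sum_\pm\big(\phi(n_\pm)+Vn_\pm+2b|\nabla\sqrt{n_\pm}|^2\big)+e\Big].
\end{equation}
Integrals without limits are over space. Here $\phi$ is the free energy density of the ideal gas, and $b=\xi\hbar^2/4m$, where $\xi(T)>0$ is the Weizs\"acker coefficient. The interaction energy density is
\begin{equation}
e=gn_+n_-\big[1+\alpha(\zeta_++\zeta_-)+\beta(\zeta_+^2+\zeta_-^2)\big],
\end{equation}
where $g=4\pi\hbar^2a/m$ and $\zeta_\pm=(6\pi^2n_\pm)^{1/3}a$. The renormalized interaction has $\alpha=3(11-2\ln2)/35\pi$ and $\beta=0.23\times3\pi/4$. The mean-field one has $\alpha=\beta=0$. We treat both.

We first collect some properties of $\phi$. It is defined by $\phi'=k_BT\eta$ and $n\lambda^3=f_{3/2}(\eta)$, where $\lambda$ is the thermal wavelength and
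\begin{equation}
f_j(\eta)=\frac1{\Gamma(j+1)}\int_0^\infty\frac{t^j\,dt}{4\cosh^2[(t-\eta)/2]},\quad f_j'=f_{j-1}.
\end{equation}
Hence $\phi''=k_BT\lambda^3/f_{1/2}$ and
\begin{equation}
\sigma\equiv-\frac{\partial\ln\phi''}{\partial\ln n}=\frac{f_{3/2}f_{-1/2}}{f_{1/2}^2},\qquad\frac13<\sigma\le1 .
\label{sigma}
\end{equation}
The lower bound is the Cauchy--Schwarz inequality. For the upper one, note that $f_j$ with $j\ge0$ is a convolution of two log-concave functions and is therefore log-concave \cite{Prekopa}. It follows that $n\phi''$ is a nondecreasing function of $n$, starting from the classical value $k_BT$. Since $n^{1/3}\phi''$ depends only on $T/n^{2/3}$, we also have
\begin{equation}
\frac{\partial\ln\phi''}{\partial\ln T}=\frac32\Big(\sigma-\frac13\Big)>0 .
\label{dT}
\end{equation}

In the mixed state $n_+=n_-=n$. Let $\mu(n)=\phi'+\partial e/\partial n_+$ be the local chemical potential. The equilibrium density satisfies
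\begin{equation}
-2b\,\frac{\nabla^2\sqrt n}{\sqrt n}+\mu(n)+V=\mu_0 .
\label{equil}
\end{equation}
The stiffnesses against in-phase and out-of-phase perturbations are
\begin{equation}
K_s=\mu'=\phi''+\rho\gamma,\qquad K_a=\phi''-\gamma,
\end{equation}
where
\begin{align}
\gamma&=g(1+c_1\zeta+c_2\zeta^2),\nonumber\\
\rho\gamma&=g\big(1+\tfrac75c_1\zeta+2c_2\zeta^2\big),
\end{align}
with $c_1=20\alpha/9$ and $c_2=20\beta/9$. For the renormalized interaction $c_1\approx0.583$ and $c_2\approx1.204$. Directly from these expressions,
\begin{equation}
W\equiv3\frac{\partial\ln\gamma}{\partial\ln n}\in[0,2),\qquad1\le\rho\le1+\frac W2 .
\label{W}
\end{equation}

In-phase perturbations are always stable because $K_s>0$. For spin perturbations we put $\delta n_\pm=\pm n\theta e^{-i\omega t}$ in Eqs.~(\ref{hydro}) and obtain
\begin{equation}
m\omega^2\theta={\cal A}\,(nK_a+b{\cal A})\,\theta,\qquad{\cal A}=-\frac1n\nabla\cdot n\nabla .
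\end{equation}
The mixed state is linearly stable when
\begin{equation}
Q[\theta]=\int n\big(nK_a\theta^2+b|\nabla\theta|^2\big)\ge0
\end{equation}
for all $\theta$ with $\int n\theta=0$. From now on ``odd'' means odd in $z$. The spin-dipole frequency is the bottom of the odd spectrum,
\begin{equation}
m\omega_{SD}^2=\inf_{\theta\ \rm odd}\frac{Q[\theta]}{\int n\theta{\cal A}^{-1}\theta}.
\end{equation}
The denominator equals $\sup_u\int n(2u\theta-|\nabla u|^2)$. For $\Lambda>0$, therefore, $m\omega_{SD}^2\ge\Lambda$ if and only if the local form
\begin{equation}
J_\Lambda[\theta,u]=Q[\theta]+\Lambda\int n\big(|\nabla u|^2-2u\theta\big)
\label{J}
\end{equation}
is nonnegative for all odd $\theta$ and $u$. Trial functions are taken smooth and of compact support.

We will repeatedly use the ground-state (Picone) identity. If $U>0$ in the half-space $z>0$, then for odd $u$
\begin{equation}
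\int_{z>0}n|\nabla u|^2=\int_{z>0}n\Big(u^2\frac{{\cal A}U}{U}+U^2\Big|\nabla\frac uU\Big|^2\Big).
\label{picone}
\end{equation}

\section{Critical repulsion}
\label{boundary}

In this section and the next $b=0$. The stiffness $K_a(n)$ decreases strictly from $+\infty$ to negative values, so it has a single zero $n_c(T,a)$. The mixed state is stable exactly when $n(0)\le n_c$. This is the local Stoner criterion \cite{Sogo,LeBlanc,Conduit}. Integrating the density over the trap, we rewrite it as $N\le N_c$, where
\begin{equation}
N_c=\frac{8\pi}3\Big(\frac2{m\bar\omega^2}\Big)^{3/2}\int_0^{n_c}\!dn\Big[\int_n^{n_c}\!K_s\,dn'\Big]^{3/2}.
\label{Nc}
\end{equation}

By Eq.~(\ref{dT}), heating at fixed $a$ raises both $n_c$ and $K_s$. Hence $N_c$ increases strictly with $T$.

The dependence on $a$ is less obvious, since stronger repulsion lowers $n_c$ but also inflates the cloud. Substituting $n=n_ct$ and $n'=n_ct'$ gives
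\begin{equation}
N_c\propto\int_0^1dt\Big[\int_t^1n_c^{5/3}K_s(n_ct')\,dt'\Big]^{3/2}.
\end{equation}
The inner integrand is the sum of $n_c^{5/3}\phi''(n_ct')$ and nonnegative multiples of $n_c^{5/3}a$, $n_c^2a^2$, and $n_c^{7/3}a^3$. The last two terms are absent in the mean-field case. Differentiating $\phi''(n_c)=\gamma(n_c)$ at fixed $T$, we find
\begin{equation}
-\frac{d\ln n_c}{d\ln a}=\frac{1+W}{\sigma+W/3}\ge\frac{3(1+W)}{3+W}\ge1 .
\label{D}
\end{equation}
Together with $\sigma\le1$, this shows that the first two terms decrease with $a$. The other two decrease if the derivative (\ref{D}) exceeds $9/7$.

To check this, note that $\phi''$ is at least its zero-temperature value $\pi g/2\zeta$. At $n_c$ we thus have $\zeta(1+c_1\zeta+c_2\zeta^2)\ge\pi/2$. For the renormalized interaction this implies $\zeta>0.7$ and $W>3/4$, so the derivative (\ref{D}) exceeds $7/5$. In both cases every term falls at least as fast as a fixed negative power of $a$, and $N_c$ decreases strictly from $\infty$ to $0$.

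Consequently, for given $N$ and $T$ there is exactly one critical scattering length, and it increases with $T$. Since $N_c\bar\omega^3$ does not depend on the trap, dimensional analysis shows that \emph{$(k_Fa)_{cr}$ is a strictly increasing function of $T/T_F$ alone}. The trend seen in Refs.~\cite{Ryszkiewicz20,RBK} therefore holds at all temperatures.

For $T\to0$ and the mean-field interaction we introduce
\begin{equation}
I_j=\int_0^1G^jy^2dy,\qquad G=\frac53-y^2-\frac23y^3,
\end{equation}
with $I_{3/2}\approx0.2404$ and $I_{1/2}\approx0.2674$. Equation~(\ref{Nc}) then gives $(k_Fa)_{cr}=(\pi/2)(32I_{3/2}/\pi)^{1/6}\approx1.824$. With the renormalized interaction it gives $0.88$, in line with the value of about $0.9$ found in Ref.~\cite{RBK}.

In the mean-field case no first-order transition can precede this instability. To see this, minimize the integrand of $F-\mu_0N$ at a given point. The minimum has $n_\pm>0$, because $\phi'(0^+)=-\infty$. If $n_+\ne n_-$, the two densities form a two-cycle of the decreasing map
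\begin{equation}
\Phi(n)=(\phi')^{-1}(\mu_0-V-gn).
\end{equation}
Since $f_{1/2}$ is increasing and log-concave, $|\Phi'|^{-1/2}$ is strictly convex. In other words, $\Phi$ has a negative Schwarzian derivative, a property inherited by $\Psi=\Phi\circ\Phi$ \cite{Singer}.

The map $\Psi$ fixes $n_+$, $n_-$, and the symmetric solution $n$ between them. Hence $\Psi'=1$ at some point on each side of $n$, and strict convexity of $(\Psi')^{-1/2}$ yields $\Psi'(n)=[g/\phi''(n)]^2>1$. This means $n>n_c$. For $N\le N_c$ the mixed state is therefore the unique global minimum of $F$.

\section{Spin-dipole oscillations}
\label{dipole}

Let $N\le N_c$. For $b=0$ we can minimize Eq.~(\ref{J}) over $\theta$, with the result
\begin{equation}
m\omega_{SD}^2=\inf_{u\ \rm odd}\frac{\int n|\nabla u|^2}{\int u^2/K_a}.
\label{ray}
\end{equation}
The choice $u=z$, together with $\int n=m\omega_z^2\int z^2/K_s$, reproduces the sum rule of Ref.~\cite{Recati},
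\begin{equation}
\omega_{SD}^2\le\omega_z^2\,\frac{\int z^2/K_s}{\int z^2/K_a}<\omega_z^2 .
\label{sumrule}
\end{equation}

For a bound in the opposite direction we use the coordinates $X_i=\sqrt m\,\omega_ix_i$. In them $V=X^2/2$, the density is radial, and $|\nabla u|^2\ge m\omega_{min}^2|\nabla_Xu|^2$. We take $U=X_zV^{-p}$ with $0\le p\le1/2$. Since $dn/dV=-1/K_s$,
\begin{equation}
-\frac{\nabla_X\cdot(n\nabla_XU)}U=\frac{1-2p}{K_s}+p(3-2p)\frac nV .
\end{equation}
The identity (\ref{picone}) now gives
\begin{equation}
\frac{\omega_{SD}^2}{\omega_{min}^2}\ge\inf_{\bf r}\Big[(1-2p)\frac{K_a}{K_s}+p(3-2p)\frac{nK_a}V\Big].
\label{barta}
\end{equation}
The first term vanishes at the center of a critical cloud, but the second does not.

Both terms can be bounded independently of temperature. We use the local Stoner parameter $y=\gamma/\phi''$, which grows from $0$ to $1$ as $n$ grows from $0$ to $n_c$. With $h=n\phi''$ we have $nK_a=h(1-y)$ and $nK_s=h(1+\rho y)$. Equations~(\ref{sigma}) and (\ref{W}) imply
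\begin{align}
\frac{d\ln y}{d\ln n}&=\sigma+\frac W3\ge\frac{1+W}3,\nonumber\\
\frac{d\ln h}{d\ln y}&=\frac{1-\sigma}{\sigma+W/3}\le2,
\end{align}
and $1+\rho y\le(1+W)(1+y)$. In particular, $h(y')\le h(y)\,(y'/y)^2$ for $y'\ge y$. Therefore
\begin{align}
V&\le\int_n^{n_c}K_s\,dn'\le\frac{3h}{y^2}\int_y^1y'(1+y')\,dy'\nonumber\\
&=\frac{h(1-y)P}{2y^2},\qquad P=2y^2+5y+5 .
\end{align}
We conclude that
\begin{equation}
\frac{nK_a}V\ge\frac{2y^2}P,\qquad\frac{K_a}{K_s}\ge\frac{1-y}{1+2y}.
\end{equation}
For $p=1/3$ the bracket in Eq.~(\ref{barta}) is then at least
\begin{equation}
\frac{1-y}{3(1+2y)}+\frac{14y^2}{9P}=\frac19+\frac{(1+y)[2(3y-2)^2+2-y]}{9(1+2y)P}.
\end{equation}
The last fraction is strictly positive on $[0,1]$, and so
\begin{equation}
\boxed{\ \frac{\omega_{min}}3<\omega_{SD}<\omega_z\ }
\label{floor}
\end{equation}
for every temperature, every harmonic trap, and every $a>0$ up to and including the critical value. We denote the value of $\omega_{SD}$ at $N=N_c$ by $\omega_c$.

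The constant $1/3$ is close to the best possible one. For the mean-field interaction $\rho=1$, and the same choice of $p$ bounds the bracket by
\begin{equation}
\frac{1-y}{3(1+y)}+\frac{14y^2}{9P}=\frac7{54}+\frac{(1-y)(55-15y-34y^2)}{54(1+y)P},
\end{equation}
which is at least $7/54$. For $T\to0$ the ratio of integrals in Eq.~(\ref{sumrule}) is $I_{3/2}/\int_0^1G^{3/2}y^2(1+y)(1-y)^{-1}dy\approx0.167$. Hence, for any trap whose weakest axis is $z$,
\begin{equation}
0.36\le\omega_c/\omega_z\le0.41\qquad(T\to0).
\end{equation}

A hot gas softens less. With Boltzmann statistics and the mean-field interaction, the critical cloud has $nK_a/V=(1-y)/(1-y-\ln y)\ge\sqrt y/(1+\sqrt y)$. Also $K_a/K_s\ge(1-\sqrt y)/(1+\sqrt y)$. Equation~(\ref{barta}) with $p=3/10$ then gives $\omega_c\ge0.6\,\omega_{min}$.

The floor has a simple origin. Near the center of the critical cloud $nK_a\simeq2\kappa V$, where
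\begin{equation}
\kappa=-\frac{nK_a'}{2K_s}\Big|_{n_c}=\frac{\sigma+W/3}{2(1+\rho)}\Big|_{n_c}\ge\frac1{12}.
\label{kappa}
\end{equation}
The susceptibility $1/K_a$ thus diverges as $1/r^2$, which is just the singularity controlled by Hardy's inequality. For odd functions this inequality reads $\int|\nabla u|^2\ge\frac94\int u^2/r^2$. The constant is sharp, and it is approached by functions concentrated at the origin. In a spherical trap of frequency $\omega_0$ we therefore also have
\begin{equation}
\omega_c\le\tfrac32\sqrt\kappa\,\omega_0 .
\label{hardy}
\end{equation}
For the mean-field interaction $\kappa=\sigma(n_c)/4$, which tends to $1/12$ at low and to $1/4$ at high temperatures. For the renormalized one $\kappa\approx0.128$ at $T\to0$. A stiffness vanishing at the trap center was considered earlier for density modes at the collapse of an attractive gas \cite{Combescot}, where it vanishes linearly in $r$.

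The lowest reported frequencies are about $0.6\,\omega_z$ in the experiment \cite{Valtolina} and about $0.5\,\omega_z$ in simulations \cite{Grochowski,Ryszkiewicz20}. Both lie above the floor. This comparison is only qualitative, since those oscillations start from separated clouds.

\section{Oscillations of finite samples close to the transition}
\label{finite}

We now restore the Weizs\"acker term. We fix $T$, $a$, and the shape of the trap, and let $N\to\infty$ with $\bar\omega\sim N^{-1/3}$. When lengths and times are scaled with $1/\bar\omega$, this is the limit $b\to0$ in a fixed trap, with $b\sim N^{-2/3}$. In estimates we use dimensionless units and write $C$ for constants independent of $b$. The distance from the transition is measured by a parameter $s$, defined by
\begin{equation}
\delta\mu\equiv\mu_0-\mu(n_c)=\frac s2\sqrt{\frac\xi\kappa}\,\hbar\omega_{av}=s\,\omega_{av}\sqrt{\frac{mb}\kappa}.
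\label{s}
\end{equation}

We need two facts about the equilibrium. First, the solution of Eq.~(\ref{equil}) obeys
\begin{equation}
|\mu(n)+V-\mu_0|\le Cb(1+V).
\label{sandwich}
\end{equation}
Indeed, regard $\ln n$ as a function of $\mu$. Its first derivative is $1/nK_s\le1/k_BT$. Its second derivative is bounded as well, since $|d\ln(nK_s)/d\ln n|\le5/3$. The two profiles defined by $\mu(n)=\mu_0-V\pm Cb(1+V)$ therefore satisfy $|\nabla^2\sqrt n|/\sqrt n\le C_0(1+V)$, with $C_0$ independent of $C$ when $Cb\le1/2$. For $C=2C_0$ they are a supersolution and a subsolution of Eq.~(\ref{equil}), so a solution lies between them. It is the equilibrium, because $F[n,n]$ is strictly convex in $n$.

Second, let $J^s_\Lambda$ be the form (\ref{J}) with $K_a$ replaced by $K_s$. Then
\begin{equation}
J^s_\Lambda\ge0\quad\text{for}\quad0<\Lambda\le m\omega_z^2 .
\label{kohn}
\end{equation}
This says that the center-of-mass oscillation is the lowest odd density mode. To prove it, put $\theta_0={\cal A}z=-\partial_z\ln n$. Symmetric rearrangement in $z$ does not increase $F[n,n]$, so $\theta_0\ge0$ for $z>0$. Differentiating Eq.~(\ref{equil}) gives $(nK_s+b{\cal A})\theta_0=m\omega_z^2z$, which excludes zeros of $\theta_0$ in that half-space. We apply Eq.~(\ref{picone}) to $\theta$ with $U=\theta_0$ and to $u$ with $U=z$. For $\Lambda=m\omega_z^2$ the result is
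\begin{equation}
J^s_\Lambda\ge m\omega_z^2\int n\Big(\frac z{\theta_0}\theta^2-2u\theta+\frac{\theta_0}zu^2\Big)\ge0 .
\end{equation}
Smaller $\Lambda$ are covered because $J^s_\Lambda$ is affine in $\Lambda$ and $J_0^s\ge0$.

Near the center, Eq.~(\ref{sandwich}) gives
\begin{align}
n&=n_c\big[1+O(V+\sqrt b)\big],\nonumber\\
nK_a&=2\kappa(V-\delta\mu)+O(V^2+b).
\label{expand}
\end{align}
This leads us to the core problem
\begin{align}
Q_0[\theta]&=\int\big[2\kappa(V-\delta\mu)\theta^2+b|\nabla\theta|^2\big],\nonumber\\
m\omega_{core}^2(s)&=\inf_{\theta\ \rm odd}\frac{Q_0[\theta]}{\int\theta(-\nabla^2)^{-1}\theta}.
\label{core}
\end{align}
Rescaling lengths by $b^{1/4}$ shows that $\omega_{core}$ does not depend on $b$. The form $Q_0$ describes a harmonic oscillator, as in the Ginzburg--Landau calculation of the critical temperature of a trapped superfluid \cite{Baranov}. Its levels are
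\begin{equation}
\sqrt{\kappa mb}\,\Big[\sum_i(2j_i+1)\omega_i-2s\omega_{av}\Big],\quad j_i=0,1,\dots
\end{equation}
Thus $Q_0$ is positive for $s<3/2$, and it is positive on odd functions for $s<s_z=3/2+\omega_z/\omega_{av}$. In the latter range $Q_0\ge{\rm const}\int V\theta^2$, so $\omega_{core}>0$ by Hardy's inequality in momentum space. As an infimum of decreasing affine functions of $s$, $\omega_{core}^2$ is nonincreasing and concave, and hence continuous for $s<s_z$.

We now show that for fixed $s<s_z$
\begin{equation}
\boxed{\ \lim_{N\to\infty}\omega_{SD}=\min\{\omega_c,\ \omega_{core}(s)\}\ }
\label{limit}
\end{equation}
with frequencies measured in units of a trap frequency.

We begin with the upper bound. If $\Lambda>m\omega_c^2$, there is an odd $u$, vanishing near the origin, for which the critical quotient (\ref{ray}) is below $\Lambda$. Take $\theta=\Lambda u/nK_a$, evaluated on the critical $b=0$ profile. By Eq.~(\ref{sandwich}), $J_\Lambda[\theta,u]<0$ for small $b$.

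If instead $\Lambda>m\omega_{core}^2$, there is a pair $(\theta,u)$ for which
\begin{equation}
J^0_\Lambda=Q_0[\theta]+\Lambda\int\big(|\nabla u|^2-2u\theta\big)
\end{equation}
is negative at $b=1$. For the pair $\theta({\bf r}/b^{1/4})$, $b^{1/2}u({\bf r}/b^{1/4})$, Eq.~(\ref{expand}) gives $J_\Lambda=n_cJ^0_\Lambda+O(b^{7/4})$, where $J_\Lambda^0$ is negative and of order $b^{5/4}$. This proves the upper bound.

For the lower bound, fix $0<\Lambda<m\min\{\omega_c^2,\omega_{core}^2\}$. We split the cloud into a core, a bulk, and a tail by the standard localization method \cite{CFKS}. Choose $V_1<V_2<V_3<V_4$, independent of $b$, and functions $\chi_j(V)$ with $\sum_j\chi_j^2=1$, supported respectively in
\begin{equation}
V<V_2,\qquad V_1<V<V_4,\qquad V>V_3 .
\end{equation}
If they vary slowly with $\ln V$, then $\sum_j|\nabla\chi_j|^2\le\delta/r^2$ with $\delta$ as small as we wish. We choose $\delta$ first, then $V_2$ small and $V_3$ large, then $V_1$ and $V_4$, and finally $b$.

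The localization formula is $|\nabla u|^2=\sum_j|\nabla(\chi_ju)|^2-u^2\sum_j|\nabla\chi_j|^2$. For $V<V_4$ the density is radial in the coordinates $X_i$ up to a factor $1+O(b)$. Odd functions have angular momentum at least one in these coordinates, so $\int_{V<V_4}nu^2/r^2\le C\int n|\nabla u|^2$ for small $b$, with $C$ depending only on the trap. Hence
\begin{equation}
\int n|\nabla u|^2\ge(1-C\delta)\sum_j\int n|\nabla(\chi_ju)|^2 .
\end{equation}
The corresponding error in $b|\nabla\theta|^2$ amounts to lowering $nK_a$ by $O(b)$. Let $J'$ be the form (\ref{J}) with this lowered stiffness, and put $\Lambda'=\Lambda/(1-C\delta)$ and $u'=(1-C\delta)u$. Then
\begin{equation}
J_\Lambda[\theta,u]\ge\sum_jJ'_{\Lambda'}[\chi_j\theta,\chi_ju'].
\label{IMS}
\end{equation}
For small $\delta$ we still have $\Lambda'<m\min\{\omega_c^2,\omega_{core}^2\}$. It remains to show that each of the three terms is nonnegative.

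In the tail, $K_a/K_s$ is as close to one as we wish, uniformly in $b$, and $nK_s\ge k_BT$. Since $\Lambda'<m\omega_c^2<m\omega_z^2$, this term is nonnegative by Eq.~(\ref{kohn}).

In the bulk we drop $b|\nabla\theta|^2$. There $n$ and $K_a$ converge uniformly to their critical $b=0$ values, which are bounded away from zero. This term is nonnegative for small $b$ because $\Lambda'<m\omega_c^2$.

In the core, $|n/n_c-1|\le\epsilon$ for small $b$, with $\epsilon=CV_2$. By Hardy's inequality,
\begin{align}
2\Big|\int(n-n_c)u\theta\Big|&\le\epsilon n_c\int\Big(r^2\theta^2+\frac{u^2}{r^2}\Big)\nonumber\\
&\le C\epsilon n_c\int\big(V\theta^2+|\nabla u|^2\big).
\end{align}
Combining this with Eq.~(\ref{expand}) and rescaling $u$, we bound the core term from below by $n_c(1-C\epsilon)J^0$. In this $J^0$ the parameters $s$ and $\Lambda'$ are changed by $O(\epsilon+\sqrt b)$. It is nonnegative for small $\epsilon$ by the continuity of $\omega_{core}$. This completes the proof of Eq.~(\ref{limit}).

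The same argument without the core shows that, for fixed $\mu_0<\mu(n_c)$, the frequency tends to the $b=0$ value studied in Section~\ref{dipole}.

The partition also locates the instability. With $u=0$ and no restriction on parity, it gives $Q\ge0$ for $s<3/2$ and small $b$. For $s>3/2$ the oscillator ground state, cut off at large distances, gives $Q<0$ of order $b^{5/4}$. The condition $\int n\theta=0$ is restored by adding a bump of amplitude $O(b^{3/4})$ in the bulk, which costs only $O(b^{3/2})$. The mixed state therefore loses stability at $s=3/2$, to an \emph{even} perturbation. The critical chemical potential is
\begin{equation}
\boxed{\ \mu_0=\mu(n_c)+\frac\hbar4\sqrt{\frac\xi\kappa}\,\sum_i\omega_i+o(\hbar\bar\omega)\ }
\label{shift}
\end{equation}
By Eq.~(\ref{sandwich}), the relation between $N$ and $\mu_0$ is that of the local density approximation up to relative corrections $O(N^{-2/3})$. The phase boundary is thus displaced by a relative amount of order $N^{-1/3}$.

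At this point the spin-dipole mode is still stiff. In momentum space $\omega_{core}$ is determined by the ratio of
\begin{equation}
\int\Big[\kappa m\sum_i\omega_i^2|\partial_{k_i}\hat\theta|^2+(bk^2-2\kappa\,\delta\mu)|\hat\theta|^2\Big]d{\bf k}
\label{fourier}
\end{equation}
to $\int|\hat\theta|^2k^{-2}d{\bf k}$. Put $q_i=k_i/\sqrt{\omega_i}$. In these variables the Gaussian ground state $\Theta$ of the oscillator is radial, and at $s=3/2$ the expression (\ref{fourier}) equals
\begin{equation}
\kappa m\int\Theta^2\sum_i\omega_i\Big|\partial_{q_i}\frac{\hat\theta}\Theta\Big|^2d{\bf k}\ge2\kappa m\omega_{min}\int\frac{|\hat\theta|^2}{q^2}d{\bf k}.
\end{equation}
In the last step we kept only the angular part of the gradient. Since $q^2\le k^2/\omega_{min}$, we obtain
\begin{equation}
\omega_{core}^2\ge2\kappa\,\omega_{min}^2\ge\omega_{min}^2/6\qquad(s\le3/2).
\end{equation}
By Eq.~(\ref{limit}), the floor $\omega_{min}/3$ survives the Weizs\"acker term right up to the onset of instability.

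In a spherical trap the core problem can be solved exactly. We measure $k$ in units of $(\kappa m\omega_0^2/b)^{1/4}$. Then $\omega_{core}^2\ge L\kappa\omega_0^2$ if and only if
\begin{equation}
-\nabla_k^2+k^2-\frac L{k^2}\ge2s
\end{equation}
on odd functions. This is an oscillator with an inverse-square potential \cite{Calogero}. For $L>9/4$ it is unbounded from below. For $L\le9/4$ its lowest odd state is $k^{\nu-1/2}e^{-k^2/2}\cos\vartheta$, where $\nu=(9/4-L)^{1/2}$, and its eigenvalue is $2+2\nu$. The condition is therefore $\nu\ge\max(s-1,0)$. Using Eqs.~(\ref{hardy}) and (\ref{limit}), we find that $\omega_{SD}\to\omega_c$ for $s\le1$, while for $1\le s<5/2$
\begin{equation}
\boxed{\ \omega_{SD}^2\to\min\Big\{\omega_c^2,\ \kappa\omega_0^2\Big[\frac94-(s-1)^2\Big]\Big\}\ }
\label{circle}
\end{equation}
The frequency stays at $\omega_c$ until it meets a circle of radius $3/2$ in the plane of $s$ and $\omega_{SD}/\sqrt\kappa\,\omega_0$. It then follows this circle to zero at $s=5/2$. Temperature and the form of the interaction affect the arc only through $\kappa$ and $\xi$.

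For $s>3/2$ the mixed state is already unstable to even perturbations. These are absent, however, if the evolution keeps the mirror symmetry $n_+(x,y,z)=n_-(x,y,-z)$, as in the barrier protocol of Ref.~\cite{RBK}. The odd sector is then the relevant one.

Equation~(\ref{shift}) can be tested against published data. We evaluate its coefficient at $T\to0$ for a spherical trap, the mean-field interaction, and the standard value $\xi=1/9$. Here $\kappa=1/12$, $\mu(n_c)=\frac53k_BT_F(\pi/2k_Fa)^2$, and $d\ln N/d\ln\mu_0=5I_{1/2}/2I_{3/2}$. Since $k_F\propto N^{1/6}$,
\begin{equation}
(k_Fa)_{cr}\simeq1.824\,\big(1+0.225\,N^{-1/3}\big).
\end{equation}
For $N=10^4$, in oscillator units, the leading term gives $g=2.907$ and the corrected value is $g=2.937$. Trappe {\it et al.} \cite{Trappe} found numerically that the zero-temperature gas of this size separates, isotropically, at $2.93<g<2.94$.

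For the trap of Ref.~\cite{Valtolina} and the renormalized interaction, the shift (\ref{shift}) at low temperature is about $0.06\,k_BT_F$ for $N=2000$ and $0.017\,k_BT_F$ for $N=10^5$. Its smallness is consistent with the nearly equal thresholds found for these two samples in Ref.~\cite{RBK}.

\section{Conclusions}
\label{conclusion}

We have given an analytic description of the approach to ferromagnetism in the finite-temperature hydrodynamic model of Ref.~\cite{RBK}. The critical repulsion increases strictly with temperature, and its leading finite-size correction is known explicitly. The spin-dipole frequency of a large sample, previously bounded only from above, stays above $\omega_{min}/3$ up to the onset of instability, which occurs in an even channel. The mode goes soft only beyond the onset, within a window of relative width $N^{-1/3}$, and in a spherical trap it does so according to Eq.~(\ref{circle}).

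These results concern small oscillations within the model. They do not cover damping or the bouncing of separated clouds. For the renormalized interaction we have located the linear instability but have not excluded an earlier first-order transition.

\end{document}
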